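\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\partial\mathbb D}
\newcommand{\re}{\operatorname{Re}}

\title{Optimal estimates for contractive analytic self-mappings of the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An analytic self-map of the disc is contractive if the supremum $D$ of its hyperbolic derivative is less than one. Nicolau showed that this is equivalent to a box estimate for an Aleksandrov-Clark measure, and to the Bekoll\'e-Bonami $B_2$ condition for its Poisson integral. We find the optimal quantitative form of this theorem. Up to absolute factors, the box constant lies between $(1-D)^{-1}$ and $(1-D)^{-3/2}$, the $B_2$ constant lies between $\log\frac{e}{1-D}$ and $(1-D)^{-1/2}$, and every pair of values in these ranges is attained by an inner function. We also prove that a contractive inner function takes each unimodular value on a set of Hausdorff dimension larger than $1/2$, and that $1/2$ is best possible.
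\end{abstract}

\section{Introduction}

Let $d_h$ be the hyperbolic distance in the unit disc $\D$, with length element $2|dz|/(1-|z|^2)$, and let $\tau_a(z)=(a-z)/(1-\bar az)$. For an analytic mapping $f:\D\to\D$ write
$$
D_h(f)(z)=\frac{(1-|z|^2)|f'(z)|}{1-|f(z)|^2},\qquad D(f)=\sup_{z\in\D}D_h(f)(z).
$$
Then $D(f)\le1$ by the Schwarz Lemma, and $f$ is called contractive when $D(f)<1$.

For $\alpha\in\T$, the Aleksandrov-Clark measure $\sigma=\sigma_\alpha$ of $f$ is the positive measure on $\T$ determined by
$$
u(z)=\frac{1-|f(z)|^2}{|\alpha-f(z)|^2}=\int_{\T}P_z\,d\sigma,\qquad P_z(\xi)=\frac{1-|z|^2}{|\xi-z|^2}.
$$
Every positive harmonic function $u$ arises in this way, and $\sigma$ is singular exactly when $f$ is inner.

Let $m$ and $A$ be normalized length and area. For a closed arc $I$ with center $\xi_I$ put $|I|=m(I)$, $z_I=(1-|I|)\xi_I$ and $Q(I)=\{r\xi:\xi\in I,\ 0<1-r\le|I|\}$. For $1<p<\infty$, the Bergman projection is bounded on $L^p(u\,dA)$ precisely when $u$ is a $B_p$ weight \cite{BB}, that is,
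$$
[u]_{B_p}=\sup_{Q=Q(I)}\bigg(\frac1{A(Q)}\int_Qu\,dA\bigg)\bigg(\frac1{A(Q)}\int_Qu^{-1/(p-1)}dA\bigg)^{p-1}<\infty .
$$

Nicolau \cite[Theorem 1.1]{N} proved that if one of the quantities
$$
K=\frac1{1-D(f)},\qquad H=\sup_I\frac{|I|\,u(z_I)}{\sigma(I)},\qquad [u]_{B_2}
$$
is finite, then so are the other two. The asymptotic version, in which $D_h(f)$ vanishes at the boundary, goes back to \cite{AAN}. Tracking the constants in \cite{N} and optimizing a free parameter gives $H\lesssim K^3$, $[u]_{B_2}\lesssim K$ and $\log H\lesssim[u]_{B_2}$. Our first two results determine, up to absolute constants, all the relations between the three quantities.

\begin{theorem}\label{main}
Let $f:\D\to\D$ be analytic and let $u$ be the Poisson integral of any of its Aleksandrov-Clark measures. Then, with absolute constants,

\smallskip
$(a)$ $K\lesssim H\lesssim K^{3/2}$.

\smallskip
$(b)$ $\log(eK)\lesssim[u]_{B_2}\lesssim K^{1/2}$.

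\smallskip
$(c)$ $\displaystyle[u]_{B_2}\simeq\sup_{a\in\D}\int_\D\frac{dA}{1-|f_a|^2}$, where $f_a=\tau_{f(a)}\circ f\circ\tau_a$.
\end{theorem}

\begin{theorem}\label{range}
Let $k,h,b\ge1$ satisfy
$$
k\le h\le k^{3/2},\qquad\log k\le b\le k^{1/2}.
$$
Then there is an inner function with an Aleksandrov-Clark measure for which $K\simeq k$, $H\simeq h$ and $[u]_{B_2}\simeq b$, with absolute constants.
\end{theorem}

Some remarks are in order.

\textbf{1. Optimality.} None of the four bounds in (a) and (b) can be improved, and for given $K$ the values of $H$ and $[u]_{B_2}$ can be prescribed independently. The consequence $\log H\lesssim[u]_{B_2}\lesssim H^{1/2}$ is optimal too. We do not determine the best absolute constants.

\textbf{2. The square root.} The lower bounds in (a) and (b) are elementary. The upper bound in (b) holds because $1-D_h(f)^2$ is on average at least of order $\sqrt{1-D(f)}$, which is much more than its pointwise lower bound. A gain of the average over the supremum was exploited for Bloch functions by Ivrii and Kayumov \cite{IK}, and Green's formula was applied to $1-D_h(f)^2$ in \cite{BN,IN}. Here the gain comes from the differential inequality of Lemma \ref{bellman}.

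\textbf{3. Uniformity.} By (c), the $B_2$ constants attached to any two Aleksandrov-Clark measures of $f$ are comparable with absolute constants. It was observed in \cite{N} that they are bounded uniformly in $\alpha$ once one of them is finite. See \cite{AAD} for the analogous question on Muckenhoupt weights.

\textbf{4. Mixing.} Let $f$ be inner and let $\omega$ denote harmonic measure. As in the proof of \cite[Theorem 1.3]{N}, one has $m(f^{-1}(E)\cap I)=\int_E\sigma_\alpha(I)\,dm(\alpha)$ and $\omega(f(z_I),E)=\int_Eu_\alpha(z_I)\,dm(\alpha)$, where $u_\alpha$ is the Poisson integral of $\sigma_\alpha$. So (a) gives
$$
\frac{m(f^{-1}(E)\cap I)}{m(I)}\gtrsim(1-D(f))^{3/2}\,\omega(f(z_I),E).
$$
Since $\sigma_\alpha(I)$ is upper semicontinuous in $\alpha$, Theorem \ref{range} shows that $3/2$ is the best exponent here.

\medskip
The square root also governs how far below $p=2$ the Bekoll\'e-Bonami condition persists.

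\begin{cor}\label{Bp}
There are absolute constants $c,C>0$ with the following properties. If $D(f)\le D<1$, then $u$ is a $B_p$ weight for all $p\ge2-c\sqrt{1-D}$. For each $D$ close to $1$ there is an inner function $f$ with $D(f)\le D$ for which $u$ is not a $B_p$ weight when $1<p\le2-C\sqrt{1-D}$.
\end{cor}

We now turn to boundary behavior. Let $f^{-1}(\{\alpha\})$ be the set where $f$ has radial limit $\alpha$. For a contractive inner function, \cite[Theorem 1.4]{N} shows that this set has Hausdorff dimension at least $1-D(f)$ in every arc. That bound tends to $0$ as $D(f)\to1$, but the dimension does not.

\begin{theorem}\label{dim}
$(a)$ Let $f$ be an inner function with $D=D(f)<1$. For every $\alpha\in\T$ and every arc $I$,
$$
\dim\big(f^{-1}(\{\alpha\})\cap I\big)\ge\frac{1+\sqrt{1-D^2}}2>\frac12 .
$$

$(b)$ For every $\varepsilon>0$ there is a contractive Blaschke product $f$ such that $\dim f^{-1}(\{\alpha\})\le1/2+\varepsilon$ for all $\alpha\in\T$.
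\end{theorem}

The bound in (a) is the larger root of $s(1-s)=D^2/4$. It is suggested by the relation between critical exponents and the bottom of the spectrum \cite{Su}, and by the threshold $1/2$ for normal subgroups of Kleinian groups \cite{FS}. We do not claim that it is optimal for a fixed $D$.

Section \ref{s2} contains the proofs of Theorem \ref{main} and of the first half of Corollary \ref{Bp}. Part (a) of Theorem \ref{dim} is proved in Section \ref{s3}. The remaining assertions follow from the examples of Section \ref{s4}. The constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ are absolute unless we say otherwise.

\section{Proof of Theorem \ref{main}}\label{s2}

We use the invariant gradient, Laplacian and area
$$
\nabla_h=\frac{1-|z|^2}2\nabla,\qquad\Delta_h=\frac{(1-|z|^2)^2}4\Delta,\qquad dA_h=\frac{4\,dA}{(1-|z|^2)^2}.
$$
Points of $\D$ are also regarded as vectors of $\mathbb R^2$. As in \cite{AAN,N}, we start from the identity $D_h(f)=|\nabla_h\log u|$. It gives Harnack's inequality in the form
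\begin{equation}\label{harnack}
|\log u(z)-\log u(z')|\le D(f)\,d_h(z,z').
\end{equation}

Let $T=\{\xi\in\T:\re\xi\ge0\}$. For a positive harmonic function $u$ with boundary measure $\sigma$, define
$$
\Lambda_1(u)=\frac1{1-|\nabla_h\log u(0)|},\qquad\Lambda_2(u)=\frac{u(0)}{\sigma(T)},\qquad\Lambda_3(u)=u(0)\int_\D\frac{dA}u .
$$
Each of these is at least $1$. Put $\Lambda_j^*(u)=\sup_\tau\Lambda_j(u\circ\tau)$, where $\tau$ runs over the automorphisms of $\D$. Clearly $\Lambda_1^*=K$.

\begin{lem}\label{inv}
We have $\Lambda_2^*(u)\simeq H$ and $\Lambda_3^*(u)\simeq[u]_{B_2}$.
\end{lem}

\begin{proof}
If $a=\tau(0)$, the measure of $u\circ\tau$ is the pullback of $P_a\,d\sigma$. Hence $\Lambda_2(u\circ\tau)=u(a)/\int_{\tau(T)}P_a\,d\sigma$. The arc $\tau(T)$ has harmonic measure $1/2$ from $a$, so it contains an arc $I$ with $d_h(a,z_I)\lesssim1$. Conversely, every arc $I$ contains an arc $\tau(T)$ with $d_h(a,z_I)\lesssim1$. In both cases $P_a\simeq1/|I|$ on $I$ and $u(a)\simeq u(z_I)$. This gives the first estimate.

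The mean of $u$ over $Q(I)$ is comparable to $u(z_I)$ \cite[Lemma 2.1]{N}. So $[u]_{B_2}\simeq\sup_Iu(z_I)|I|^{-2}\int_{Q(I)}dA/u$. For $a=z_I$ we have
$$
\Lambda_3(u\circ\tau)=u(a)\int_\D\frac{(1-|a|^2)^2}{|1-\bar az|^4}\,\frac{dA(z)}{u(z)} .
$$
The kernel is comparable to $|I|^{-2}$ on $Q(I)$, and it is $\lesssim16^{-j}|I|^{-2}$ on $Q(2^jI)\setminus Q(2^{j-1}I)$. Since $u(z_I)\lesssim2^ju(z_{2^jI})$, the $j$-th region contributes $\lesssim2^{-j}[u]_{B_2}$. Summing gives the second estimate.
\end{proof}

The lemma holds with the same proof in the upper half-plane. There $z_I=x_I+i|I|$, where $x_I$ is the center of $I$, and $Q(I)=I\times(0,|I|]$.

\begin{lem}\label{convex}
Let $j\in\{1,2,3\}$. Then $\Lambda_j^*(u+v)\le\max\{\Lambda_j^*(u),\Lambda_j^*(v)\}$, and $\Lambda_j^*$ is lower semicontinuous under locally uniform convergence. The dilations $u_r(z)=u(rz)$ satisfy $\Lambda_j^*(u_r)\le\Lambda_j^*(u)$ and $\Lambda_j^*(u_r)\to\Lambda_j^*(u)$ as $r\to1$.
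\end{lem}

\begin{proof}
Each $\Lambda_j$ is homogeneous of degree zero, and $\{u:u(0)=1,\ \Lambda_j(u)\le M\}$ is convex and closed. For $j=2$ this uses that $T$ is closed. For $j=3$ it uses the convexity of $1/x$ and Fatou's Lemma. The first two assertions follow. The others hold because $u_r(z)=\int P_r(\zeta)u(\zeta z)\,dm(\zeta)$ is an average of rotations of $u$.
\end{proof}

Call $u$ \emph{regular} if it is positive and harmonic in a neighborhood of $\overline\D$. Put $e_s=(1-|z|^2)^s$, so that
\begin{equation}\label{es}
\Delta_he_s=s(s-1)e_s-s^2e_{s+1}.
\end{equation}
We use Green's formula $\int\Phi\,\Delta_h\Psi\,dA_h=\int\Psi\,\Delta_h\Phi\,dA_h$ only when $\Phi,\nabla_h\Phi,\Delta_h\Phi$ are bounded and $\Psi,\nabla_h\Psi,\Delta_h\Psi$ are $O(e_s)$ for some $s>1$. There are then no boundary terms.

\begin{lem}\label{green}
Let $u$ be regular with $u(0)=1$. Put $X=\nabla_h\log u$, $S=(1-|X|^2)^{1/2}$ and $w=e_2/u$. Then
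\begin{equation}\label{Dw}
\Delta_hw=2w\big(|z+X|^2-e_1\big)
\end{equation}
and
\begin{equation}\label{ids}
\int_\D w\,|z+X|^2dA_h=\frac12\int_\D wS^2dA_h=\int_\D w\,e_1\,dA_h\le16 .
\end{equation}
\end{lem}

\begin{proof}
We have $\nabla_h\log w=-2z-X$ and $\Delta_h\log w=-2+|X|^2$, which give \eqref{Dw}. Since $\int\Delta_hw\,dA_h=0$, the first and third integrals in \eqref{ids} agree. Next, $\Delta_h(1/u)=2(1-S^2)/u$ and $\Delta_he_2=2e_2-4e_3$. Green's formula for $1/u$ and $e_2$ then gives $\int wS^2dA_h=2\int we_1dA_h$. Finally, $w\,dA_h=4\,dA/u$, and $e_1/u\le4$ by Harnack's inequality.
\end{proof}

The next lemma is the main step. It uses the inequality
\begin{equation}\label{BM}
|\nabla_hD_h(f)|\le1-D_h(f)^2,
\end{equation}
valid where $f'\ne0$, which is the infinitesimal form of a theorem of Beardon and Minda \cite{BM}. At the origin, for $f=a_1z+a_2z^2+\dots$, it is the classical estimate $|a_2|\le1-|a_1|^2$.

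\begin{lem}\label{bellman}
Assume $D(f)\le D<1$. Put $S=(1-D_h(f)^2)^{1/2}$, $\kappa=\frac12\sqrt{1-D^2}$ and
$$
\phi=(1+\kappa)\log(1+S)-\kappa\log S .
$$
Then $\sup\phi-\inf\phi\le1$ and $\Delta_h\phi+S^2\ge\kappa$ in $\D$.
\end{lem}

\begin{proof}
We have $2\kappa\le S\le1$. On this range $d\phi/dS=(S-\kappa)/(S(1+S))$ lies in $[0,1]$, which gives the first claim.

The function $t=D_h(f)^2$ is smooth, and hence so is $\phi$. The inequality is trivial for constant $f$, so by continuity it suffices to work where $f'\ne0$. There $\Delta_h\log t=-2(1-t)$. Put $q=|\nabla_hD_h(f)|^2/(1-t)^2$, so that $0\le q\le1$ by \eqref{BM}. Then
$$
|\nabla_ht|^2=4t(1-t)^2q,\qquad\Delta_ht=-2t(1-t)+4(1-t)^2q .
$$
Since $S^2=1-t$, the chain rule gives
$$
\Delta_h\log S=1-S^2-2q,\qquad\Delta_h\log(1+S)=S-S^2-Sq .
$$
Therefore
$$
\Delta_h\phi+S^2=\kappa+(1-q)\big((1+\kappa)S-2\kappa\big)\ge\kappa .\qedhere
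$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{inv} and conformal invariance, it is enough to estimate the quantities $\Lambda_j$ when $u(0)=1$.

\medskip
\emph{The lower bounds in (a) and (b).} Let $\varepsilon=1/\Lambda_1(u)$. Since $\nabla_hu(0)=\int\xi\,d\sigma$, after a rotation we have $\int(1+\re\xi)\,d\sigma=\varepsilon$. Hence $\sigma(T)\le\varepsilon$, that is, $\Lambda_2(u)\ge\Lambda_1(u)$.

If $|\arg z|\le\pi/4$ and $\xi\notin T$, then $|\xi-z|^2\ge1/2$. If moreover $1-|z|\ge\sqrt\varepsilon$, it follows that
$$
u(z)\le(1-|z|^2)\big(2+\varepsilon(1-|z|)^{-2}\big)\le6(1-|z|).
$$
Integrating $1/u$ over this region and recalling that $\Lambda_3\ge1$, we get $\Lambda_3(u)\gtrsim\log(e/\varepsilon)$. Now take the supremum over all automorphisms.

\medskip
\emph{The upper bound in (a).} Let $\rho=d_h(0,z)$ and let $\vartheta$ be the angle between $z$ and $\zeta\in\T$. Then $P_z(\zeta)=(\cosh\rho-\sinh\rho\cos\vartheta)^{-1}$, and so
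$$
P_z+\partial_\rho P_z=e^{-\rho}(1+\cos\vartheta)P_z^2 .
$$
Since $\partial_\rho u\ge-D(f)u$ and $u\ge e^{-\rho}$, we obtain
$$
\frac{e^{-\rho}}K\le u(z)+\partial_\rho u(z)\le2e^{-\rho}\int_{\T}P_z^2\,d\sigma .
$$
Put $z=r\xi$ and integrate in $dm(\xi)$ over $|\arg\xi|\le\pi/4$. For $\zeta\in T$ we use $\int_{\T}P_{r\xi}(\zeta)^2dm(\xi)=\cosh\rho\le e^\rho$. For $\zeta\notin T$ we use $P_z(\zeta)\le2(1-r^2)\le8e^{-\rho}$. The result is
$$
\frac{e^{-\rho}}{4K}\le2\sigma(T)+32e^{-3\rho}.
$$
The choice $e^{2\rho}=256K$ gives $\Lambda_2(u)\le256K^{3/2}$.

\medskip
\emph{The upper bound in (b).} By Lemma \ref{convex} we may assume that $u$ is regular. Then the function $\phi$ of Lemma \ref{bellman}, with $D=D(f)$, is smooth on $\overline\D$. We have $-1\le\phi-\sup\phi\le0$, and $\Delta_hw\ge-2we_1$ by \eqref{Dw}. Green's formula and \eqref{ids} give
$$
\int w\,\Delta_h\phi\,dA_h=\int(\phi-\sup\phi)\Delta_hw\,dA_h\le2\int we_1\,dA_h\le32 .
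$$
Using Lemma \ref{bellman} and \eqref{ids} once more,
$$
4\kappa\Lambda_3(u)=\kappa\int w\,dA_h\le\int w\,(\Delta_h\phi+S^2)\,dA_h\le64 .
$$
Thus $\Lambda_3(u)\le32(1-D^2)^{-1/2}\le32K^{1/2}$.

\medskip
\emph{Proof of (c).} The function $u\circ\tau_a/u(a)$ equals $(1-|g|^2)/|1-g|^2$, where $g$ is a unimodular multiple of $f_a$. So it suffices to show that if $f(0)=0$, $\alpha=1$ and $M=\Lambda_3^*(u)$, then
\begin{equation}\label{c}
\frac{\Lambda_3(u)}4\le\int_\D\frac{dA}{1-|f|^2}\le10M .
\end{equation}
The first inequality is clear. For the second we may assume that $M<\infty$ and, by Lemma \ref{convex} and Fatou's Lemma, that $u$ is regular. Consider the Berezin transform of $1/u$,
$$
V(a)=\int_\D\frac{dA}{u\circ\tau_a}=\frac14\int_\D\frac{e_2(\tau_a(z))}{u(z)}\,dA_h(z).
$$
We differentiate the kernel using \eqref{es}, a standard device (compare \cite{AFR}), and obtain $(2-\Delta_h)V(a)=4\int_\D e_1/(u\circ\tau_a)\,dA$. Since $1/u$ is subharmonic,
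\begin{equation}\label{V}
\frac1u\le V\le\frac Mu,\qquad(2-\Delta_h)V\ge\frac2u .
\end{equation}
Also $V$, $\nabla_hV$ and $\Delta_hV$ are bounded.

Let $F=(1+f)/(1-f)$ and $\tilde u=\re(1/F)=u/|F|^2$. Let $\tilde X$ and $\tilde w$ be attached to $\tilde u$ as in Lemma \ref{green}. Put
$$
\Psi=e_2|F|^2=u\tilde w,\qquad Y=\nabla_h\log|F|^2=X-\tilde X .
$$
The Schwarz Lemma gives $|Y|^2\le4u^2/|F|^2=4u\tilde u$. Since $|X|=|\tilde X|=D_h(f)$, we also have
$$
2z\cdot Y=|z+X|^2-|z+\tilde X|^2\le|z+\tilde X|^2+2|Y|^2 .
$$
Now $\nabla_h\log\Psi=Y-2z$ and $\Delta_h\log\Psi=-2$. Therefore
$$
(2-\Delta_h)\Psi=\Psi\big(4e_1+4z\cdot Y-|Y|^2\big)\le\Psi\big(4e_1+2|z+\tilde X|^2+12u\tilde u\big).
$$
By \eqref{V}, Green's formula and \eqref{ids} for $\tilde u$,
\begin{align*}
8\int\frac{dA}{\tilde u}&\le\int\Psi\,(2-\Delta_h)V\,dA_h=\int V\,(2-\Delta_h)\Psi\,dA_h\\
&\le M\int\tilde w\big(4e_1+2|z+\tilde X|^2\big)dA_h+48M\int u\,dA\le144M .
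\end{align*}
As $1/u+1/\tilde u\ge2/(1-|f|^2)$, this proves \eqref{c}.
\end{proof}

\begin{proof}[Proof of the first half of Corollary \ref{Bp}]
Let $M=32(1-D)^{-1/2}$, $\varepsilon=1/(3M)$ and $s=2-\varepsilon$. Suppose first that $u$ is regular and $u(0)=1$. Since $\Lambda_3^*(u)\le M$, \eqref{V} gives $\Delta_hV\le(2-2/M)V$. On the other hand $s(s-1)\ge2-1/M$. Green's formula for $V$ and $e_s$, together with \eqref{es} and the bound $V\le4M/e_1$, yields
$$
\int Ve_s\,dA_h\le4M\int Ve_{s+1}\,dA_h\lesssim M^2 .
$$
Since $u^{-1-\varepsilon}\lesssim Ve_{-\varepsilon}$, we get $\int u^{-1-\varepsilon}dA\lesssim M^2$. By dilation this holds without the regularity assumption. Applying it to $u\circ\tau_{z_I}/u(z_I)$ for every arc $I$ shows that $u$ is a $B_p$ weight for $p=2-\varepsilon/(1+\varepsilon)$. H\"older's inequality gives all larger $p$.
\end{proof}

\section{Proof of Theorem \ref{dim}(a)}\label{s3}

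We transfer $f$ and $u$ to the upper half-plane, so that $y|\nabla u|\le Du$. The boundary measure $\sigma$ of $u$ on $\mathbb R$ is singular. Write $\delta(I)=\sigma(I)/|I|$. By Theorem \ref{main}, $\delta(I)$ is comparable to $u(z_I)$, with constants depending only on $D$. Fix
$$
\frac12<s<\frac{1+\sqrt{1-D^2}}2,\qquad\text{so that}\qquad s(1-s)>\frac{D^2}4 .
$$

\begin{lem}\label{count}
There are $c\in(0,1]$ and $N_0$, depending only on $s$ and $D$, with the following property. For every interval $I$ and every $N\ge N_0$, at least $c2^{sN}$ of the dyadic subintervals $J$ of $I$ of length $2^{-N}|I|$ satisfy $\delta(J)\ge c\,\delta(I)$.
\end{lem}

\begin{proof}
We may assume $I=[0,1]$ and $u(z_I)=1$. Let $\lambda>0$ be small enough that $(1/4+\lambda^2)D^2\le s(1-s)$. Put $\varphi(t)=\sqrt t\cos(\lambda\log t)$ if $|\lambda\log t|\le\pi/2$, and $\varphi(t)=0$ otherwise. Where $\varphi>0$ we have $t^2\varphi''=-(1/4+\lambda^2)\varphi$, and the two corners of $\varphi$ are convex. Hence, in the sense of distributions,
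$$
y^2\Delta\varphi(u)+s(1-s)\varphi(u)\ge0 .
$$

Fix a smooth function $\chi\ge0$ supported in $I$ with $\int\chi=1$, and let $\mu(y)=\int\chi(x)\varphi(u(x+iy))\,dx$. We have $\varphi(u)\le\sqrt u$, and $\int_Iu(x+iy)\,dx\lesssim1$ for $0<y<1$. Integrating by parts in $x$, we get $y^2\mu''+s(1-s)\mu\ge-Cy^2$, with $C$ absolute. So the function $W=y^{s-1}(y\mu'-s\mu)$ satisfies $W'\ge-Cy^s$, and
\begin{equation}\label{W}
W(y)\le W(y_0)+Cy_0^{1+s}\qquad\text{for almost every }y<y_0,
\end{equation}
whenever $y_0<1$ and $\mu$ is smooth near $y_0$.

Fix $y_0$. On $I+iy_0$, Harnack's inequality gives $y_0\lesssim u\lesssim1/y_0$, and $y\,\partial_y\sqrt u\le\frac12\sqrt u$. As $\lambda\to0$, $\varphi(t)\to\sqrt t$ in $C^1$ on compact subsets of $(0,\infty)$. So if $\lambda$ is small in terms of $y_0$ and $s$, then $\mu$ is smooth near $y_0$ and
$$
W(y_0)\le-c_0(s-1/2)\,y_0^{s-1/2},
$$
with $c_0>0$ absolute. Choose first $y_0$ so small that this term dominates in \eqref{W}, and then choose $\lambda$. We obtain $W\le-c_1<0$ on $(0,y_0)$. Here and below the constants depend only on $s$ and $D$.

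Since $(y^{-s}\mu)'=y^{-2s}W$ and $\mu(y_0)\ge0$, it follows that $\mu(y)\ge c_2y^{1-s}$ for $y\le y_0/2$. The function $\varphi$ is bounded and vanishes near $0$. Hence $\{x\in I:u(x+iy)\ge c_3\}$ has length at least $c_4y^{1-s}$. Take $y=2^{-N}$. This set then meets at least $c_42^{sN}$ of the intervals $J$, and on each of them $\delta(J)\ge c_5\,\delta(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}(a)]
We build a Cantor type set by stopping times, in the spirit of \cite[Section 4]{N}. Fix $0<t<s$. Put $M=2/c$ and choose $N\ge N_0$ with $4M/c\le2^{(s-t)N}$.

Given a dyadic interval $I$, select the intervals $J$ provided by Lemma \ref{count}. In each $J$ consider the maximal dyadic subintervals $J'$ such that
$$
\delta(J')\ge M\delta(J)\qquad\text{or}\qquad\delta(J')\le\delta(J)/2 .
$$
They cover almost all of $J$, because $\sigma$ is singular. The stopped martingale $\delta$ is bounded by $2M\delta(J)$, so $\sum|J'|\delta(J')=|J|\delta(J)$. Therefore the intervals $J'$ of the first kind have total length at least $|J|/(4M)$. We call them the children of $I$. Each child $J'$ satisfies $\delta(J')\ge2\delta(I)$, and every dyadic interval $L$ with $J'\subset L\subset I$ satisfies $\delta(L)\ge c2^{-N}\delta(I)$.

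Start from a dyadic interval $I_0$ inside the image of the given arc, and iterate. Let $E$ be the set of points determined by the infinite chains of descendants. Along such a chain $\delta(L)\to\infty$, the intermediate dyadic intervals $L$ included. Hence $u\to\infty$ nontangentially at every point of $E$. Since $u\le2/|\alpha-f|$, we get $E\subset f^{-1}(\{\alpha\})$.

Define a probability measure $\nu$ on $E$ as follows. The mass of $I$ is shared equally among the selected intervals $J$, and the mass of $J$ is shared among the children it contains in proportion to their length. If $L\subset J$ is dyadic and is not strictly contained in a child, then
$$
\nu(L)\le\frac{\nu(I)}{c2^{sN}}\cdot\frac{4M|L|}{|J|}\le\nu(I)\bigg(\frac{|L|}{|I|}\bigg)^t .
$$
This applies in particular to the children themselves. For the dyadic intervals $L\subset I$ with $|L|>2^{-N}|I|$, the same bound holds trivially with an extra factor $2^N$. By induction, $\nu(L)\le2^N(|L|/|I_0|)^t$ for all dyadic $L\subset I_0$. The mass distribution principle gives $\dim E\ge t$. Now let $t$ and $s$ increase to $(1+\sqrt{1-D^2})/2$.
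\end{proof}

\section{Examples}\label{s4}

We write $K(u)$ and $H(u)$ when several functions are involved.

\subsection{Sectors}

\begin{lem}\label{sector}
Let $0<\beta\le\eta\le1/2$ and $\gamma=1-\eta$. The positive harmonic function $v(re^{i\theta})=r^\gamma\sin(\gamma\theta+\beta)$ in the upper half-plane satisfies
$$
K(v)\simeq\beta^{-2/3}\eta^{-1/3},\qquad H(v)\simeq1/\beta,\qquad[v]_{B_2}\lesssim\log(e/\beta).
$$
\end{lem}

\begin{proof}
Let $E(\theta)=\sin(\gamma\theta+\beta)-\gamma\sin\theta$. Then
$$
E'(\theta)=2\gamma\sin\frac{(1+\gamma)\theta+\beta}2\,\sin\frac{\eta\theta-\beta}2 .
$$
So $E$ decreases on $[0,\theta_0]$ and increases on $[\theta_0,\pi]$, where $\theta_0=\beta/\eta\le1$. Both $E(0)=\sin\beta$ and $E(\theta_0)=\eta\sin\theta_0$ are comparable to $\beta$. Moreover $E'\lesssim\eta\theta^2$ on $[\theta_0,\pi]$ and $E'\gtrsim\eta\theta^2$ on $[2\theta_0,3\pi/4]$. Since $\eta\theta_0^3\le\beta$, it follows that $E(\theta)\simeq\beta+\eta\theta^3$ on $[0,\pi]$. As $y|\nabla v|/v=\gamma\sin\theta/\sin(\gamma\theta+\beta)$, we obtain
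$$
K(v)=1+\sup_\theta\frac{\gamma\sin\theta}{E(\theta)}\simeq\beta^{-2/3}\eta^{-1/3}.
$$

We also have $\beta|z|^\gamma\lesssim v(z)\le|z|^\gamma$. This gives $H(v)\lesssim1/\beta$, and the interval $[1,2]$ gives the reverse estimate.

To bound $[v]_{B_2}$ it is enough, by homogeneity, to consider intervals with $|I|=1$. Harnack's inequality and the bounds just stated give, for $0<y<1$,
$$
\int_I\frac{v(z_I)}{v(x+iy)}\,dx\lesssim\min\bigg\{\frac1y,\ \frac1\beta\log\frac ey\bigg\}.
$$
The integral of the right side over $(0,1)$ is $\lesssim\log(e/\beta)$.
\end{proof}

\subsection{Lacunary critical sets}

We need the following result of Heins \cite{He62} and Kraus \cite{Kr}; see also \cite[Section 2]{KR}. A conformal pseudometric in $\D$ of curvature at most $-4$, with isolated zeros of integer order, is dominated by $|f'|/(1-|f|^2)$ for some indestructible Blaschke product $f$ whose critical points are exactly those zeros, counted with multiplicity. Applied to $e^G/(1-|z|^2)$, it reads as follows.

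\begin{lem}[\cite{He62,Kr}]\label{heins}
Let $G=\log|g|+\psi$, where $g\not\equiv0$ is analytic and $\psi$ is $C^2$ in $\D$. Assume $1+\Delta_hG\ge e^{2G}$ off the zeros of $g$. Then there is a Blaschke product $f$ with $f(0)=0$ such that $f'/g$ is analytic and zero free, and $D_h(f)\ge e^G$.
\end{lem}

\begin{lem}\label{lacunary}
For every integer $n\ge n_0$, where $n_0$ is absolute, there is a Blaschke product $f$ with $f(0)=0$ such that $u=(1-|f|^2)/|1-f|^2$ satisfies
$$
K(u)\simeq H(u)\simeq n^2,\qquad[u]_{B_2}\simeq n .
$$
Moreover $u$ is not a $B_p$ weight if $1<p\le2-2/n$.
\end{lem}

\begin{proof}
We use a product of the type introduced by Horowitz \cite{Ho}. Let $a=e^{-1/n}$ and
$$
\Theta_j(z)=\frac{a+z^{2^j}}{1+az^{2^j}},\qquad g=\prod_{j\ge0}\frac{\Theta_j}a,\qquad G=\log|g|-\frac1n\sum_{j\ge0}|z|^{n2^j}.
$$
The product converges and $g(0)=1$, because $\Theta_j/a-1=(1-a^2)\zeta/(a(1+a\zeta))$ with $\zeta=z^{2^j}$.

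Put $x_j=2^j\log(1/|z|)$ and write $G=\sum G_j$, where $G_j=\log|\Theta_j|+(1-e^{-nx_j})/n$. If $x_j\le1$, then $G_j\le\min\{x_j,1/n\}$. If $x_j>1$, then $G_j\le\log|\Theta_j/a|\le Ce^{-x_j}/n$. Summing, $G\le C(\log n)/n$. For $l\ge4$ we have
$$
\Delta_h|z|^l\le l^2(1-|z|)^2e^{-l(1-|z|)/2},
$$
and the sum of the right side over $l=n2^j$ is bounded. So $\Delta_hG\ge-C/n$ off the zeros of $g$. For large $n$, Lemma \ref{heins} therefore applies to $G-\log2$. It gives a Blaschke product $f$ with $D_h(f)\ge e^G/2$.

\medskip
\emph{A lower bound for $[u]_{B_2}$.} On $|z|=r$ we have
$$
1-|f|^2=\frac{(1-r^2)|f'|}{D_h(f)}\le2(1-r^2)\bigg|\frac{f'}g\bigg|\exp\bigg(\frac1n\sum_{j\ge0}r^{2^j}\bigg),
$$
and $\sum r^{2^j}\le2\log\frac1{1-r}+C$. The functions $\log|f'/g|$ and $\log|1-f|$ are harmonic. At the origin the first is nonpositive and the second vanishes. Hence
$$
\int_{\T}\log u(r\xi)\,dm(\xi)\le\Big(1-\frac2n\Big)\log(1-r)+C .
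$$
By Jensen's inequality, $\int u(r\xi)^{-t}dm(\xi)\ge e^{-Ct}(1-r)^{-t(1-2/n)}$ for all $t>0$. Taking $t=1$ gives $\Lambda_3(u)\gtrsim n$. Taking $t=1/(p-1)$ shows that $u^{-1/(p-1)}$ is not integrable if $p\le2-2/n$.

\medskip
\emph{An upper bound for $H$.} The zeros of $\Theta_j$ are $2^j$ equally spaced points on the circle $|z|=e^{-1/(n2^j)}$, and they are critical points of $f$. So for each arc $I$ there is a critical point $c$ with $c/|c|$ in the middle half of $I$ and $1-|c|\simeq|I|/n$. For large $n$, the arc $J=\tau_c(\T\setminus I)$ has $|J|\le1/3$.

The boundary measure $\sigma'$ of $u\circ\tau_c$ has mass $u(c)$, and $\int\xi\,d\sigma'=0$ because $\nabla u(c)=0$. Projecting on the direction of the center of $J$ gives $\sigma'(J)/2\le\sigma'(\T\setminus J)$. Therefore
$$
\frac{u(c)}3\le\sigma'(\T\setminus J)=\int_IP_c\,d\sigma\lesssim n\,\frac{\sigma(I)}{|I|}.
$$
Harnack's inequality gives $u(z_I)\lesssim n\,u(c)$. Thus $H(u)\lesssim n^2$.

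\medskip
Theorem \ref{main} now gives $n^2\lesssim[u]_{B_2}^2\lesssim K(u)\lesssim H(u)\lesssim n^2$.
\end{proof}

The second half of Corollary \ref{Bp} follows by taking $n$ to be the integer part of a small multiple of $(1-D)^{-1/2}$.

\subsection{Proof of Theorem \ref{range}}

The next lemma allows us to pass to inner functions.

\begin{lem}\label{singular}
Let $v$ be a positive harmonic function with $K(v)<\infty$. Then there is a singular measure whose Poisson integral $u$ satisfies $\Lambda_j^*(u)\simeq\Lambda_j^*(v)$ for $j=1,2,3$.
\end{lem}

\begin{proof}
By Lemma \ref{convex} we may assume that $v$ is regular. Let $f_0$ be the Blaschke product of Lemma \ref{lacunary} with $n=n_0$, and let $D_0=D(f_0)<1$. Let $\nu_N$ be the Aleksandrov-Clark measure of $f_0(z^N)$ at $1$, and let $U_N$ be its Poisson integral. The measures $\nu_N$ are singular probability measures and converge weakly to $m$. The map $f_0(z^N)$ has hyperbolic derivative at most $D_0$. So $\Lambda_j^*(U_N)\le C_0$ with $C_0$ absolute, and $U_N\gtrsim(1-|z|)^{D_0}$ by \eqref{harnack}.

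Let $u_N$ be the Poisson integral of $v\,d\nu_N$. Then $u_N\to v$ locally uniformly, and so $\liminf\Lambda_j^*(u_N)\ge\Lambda_j^*(v)$. Given $\xi\in\T$ and $\varepsilon>0$, the continuity of $v$ gives
$$
|u_N(z)-v(\xi)U_N(z)|\le\varepsilon U_N(z)+C(\varepsilon,v)(1-|z|)
$$
for all $z$ near $\xi$ and all $N$. Hence $u_N(z)/U_N(z)\to v(\xi)$ as $z\to\xi$, uniformly in $N$.

Let $\tau_N$ be any automorphisms, and let $\tilde u$ be a subsequential limit of $u_N\circ\tau_N/u_N(\tau_N(0))$. We may assume that $\tau_N(0)$ converges in $\overline\D$. If the limit lies in $\D$, then $\tilde u$ is a multiple of $v\circ\tau$ for some automorphism $\tau$. Otherwise $\tilde u$ is also the limit of $U_N\circ\tau_N/U_N(\tau_N(0))$. In both cases $\Lambda_j(\tilde u)\le\max\{\Lambda_j^*(v),C_0\}$.

Since $\Lambda_1$ is continuous, we deduce that
$$
\limsup_{N\to\infty}\Lambda_j^*(u_N)\le\max\{\Lambda_j^*(v),C_0\}
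$$
for $j=1$. On a set of functions where $K$ is bounded, $\Lambda_2$ and $\Lambda_3$ are also continuous. Indeed, by \eqref{harnack} the boundary measures have no atoms, and the functions $u(0)/u$ have a common integrable majorant. So the same bound holds for $j=2,3$. Take $u=u_N$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Put $\beta=1/(2h)$ and $\eta=h^2/(2k^3)$. The hypotheses give $\beta\le\eta\le1/2$. So Lemma \ref{sector} provides $v_1$ with
$$
K(v_1)\simeq k,\qquad H(v_1)\simeq h,\qquad[v_1]_{B_2}\lesssim\log(ek)\lesssim b .
$$
Lemma \ref{lacunary} with $n=n_0\lceil b\rceil$ provides $v_2$ with
$$
K(v_2)\simeq H(v_2)\simeq b^2\le k,\qquad[v_2]_{B_2}\simeq b .
$$
By Fatou's Theorem, we can transfer $v_2$ to the upper half-plane so that it has a finite nontangential limit at $\infty$. Let $v=v_2+\varepsilon v_1$.

Lemma \ref{convex} gives $\Lambda_j^*(v)\le\max\{\Lambda_j^*(v_1),\Lambda_j^*(v_2)\}$. It also gives $\Lambda_j^*(v)\ge\Lambda_j^*(v_2)/2$ if $\varepsilon>0$ is small. Finally, $t^{-\gamma}v(tz)\to\varepsilon v_1(z)$ locally uniformly as $t\to\infty$. Conformal invariance and lower semicontinuity then give $\Lambda_j^*(v)\ge\Lambda_j^*(v_1)$.

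By Lemma \ref{inv}, $K(v)\simeq k$, $H(v)\simeq h$ and $[v]_{B_2}\simeq b$. Return to the disc and apply Lemma \ref{singular}. The resulting singular measure is an Aleksandrov-Clark measure of an inner function.
\end{proof}

\subsection{Proof of Theorem \ref{dim}(b)}

For large $R$, let $Z$ be a maximal set of points of $\D$ with mutual hyperbolic distances at least $2R+2$. Fix a smooth function $0\le\chi\le1$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$
G(z)=\sum_{c\in Z}\chi\big(d_h(z,c)-R\big)\log|\tau_c(z)| .
$$
The terms have disjoint supports, $G\le0$, and $\Delta_hG\ge-\eta$ off $Z$, where $\eta=Ce^{-R}$. Lemma \ref{heins}, applied to $G+\frac12\log(1-\eta)$, gives a Blaschke product $f_R$ with critical set $Z$ and
\begin{equation}\label{sparse}
D_h(f_R)(z)\ge\sqrt{1-\eta}\,\min_{c\in Z}|\tau_c(z)| .
\end{equation}
Every point lies within distance $2R+2$ of $Z$. So \eqref{BM} gives $D(f_R)\le\tanh(2R+2)$, and $f_R$ is contractive.

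Let $F$ be any limit, as $R\to\infty$, of functions $\tau'\circ f_R\circ\tau$ vanishing at the origin, where the automorphisms $\tau,\tau'$ may depend on $R$. By \eqref{sparse}, either $D_h(F)\equiv1$ or $D_h(F)\ge|\tau_c|$ for some $c\in\D$. A theorem of Heins \cite{He86} says that a self-map whose hyperbolic derivative tends to $1$ as $|z|\to1$ is a finite Blaschke product. As $F$ has at most one critical point, counted with multiplicity, its degree is at most $2$. Its Aleksandrov-Clark measures are therefore probability measures carried by at most two points.

Fix $N\ge1$ and $r=1-2^{-N}$. Since $\int P_r^{1/2}dm\lesssim N2^{-N/2}$, a normal families argument shows the following. If $R$ is large enough, then for every $\alpha\in\T$ the function $u=(1-|f_R|^2)/|\alpha-f_R|^2$ satisfies
$$
\int_{\T}u(\tau_a(r\xi))^{1/2}dm(\xi)\lesssim N2^{-N/2}u(a)^{1/2},\qquad a\in\D .
$$
Take $a=z_I$, where $I$ is a dyadic arc, and let $J$ run over the dyadic subarcs of $I$ of length $2^{-N}|I|$. The points $\tau_a(z_J)$ are uniformly separated and lie at bounded hyperbolic distance from the circle $|z|=r$. So Harnack's inequality gives
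$$
\sum_Ju(z_J)^{1/2}\le CN2^{N/2}u(z_I)^{1/2},
$$
with $C$ absolute. Iterating, we find that at most $(CN2^{N(1+\varepsilon)/2})^l$ dyadic arcs $J$ of length $2^{-lN}$ satisfy $u(z_J)\ge|J|^\varepsilon$.

Suppose $\xi$ belongs to only finitely many of these arcs, $l=1,2,\dots$. Then $u(t\xi)=O((1-t)^\varepsilon)$ as $t\to1$. The function $\Phi=(\alpha+f_R)/(\alpha-f_R)$ satisfies $(1-|z|^2)|\Phi'|\le2u$, so it has a finite radial limit at $\xi$. Hence $\xi\notin f_R^{-1}(\{\alpha\})$. It follows that
$$
\dim f_R^{-1}(\{\alpha\})\le\frac{1+\varepsilon}2+\frac{\log_2(CN)}N ,
$$
which is at most $1/2+\varepsilon$ if $N$ is large. \qed

\end{document}
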